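\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ten}{\otimes}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}

\begin{document}

\title[Warped Berger neckpinches become round]
{A short proof that warped Berger \\ neckpinches become round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isenberg, Knopf, and \v Se\v sum showed that certain warped Berger solutions of
Ricci flow on $\mc S^1\times\mc S^3$ form Type-I neckpinches whose fibers become
round. We give a short proof of their theorem, based on the maximum principle and
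one weighted length. Of their hypotheses, our estimates need only the initial
ordering of the two warping functions. Their sharpest decay estimate, originally
proved by spectral analysis under reflection symmetry, follows here from an
explicit barrier, without that symmetry and with a nearly optimal exponent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A solution of Ricci flow can acquire symmetry as it becomes singular. The classical
example is global: closed $3$-manifolds of positive Ricci curvature become round as
they collapse \cite{Ha82}. A local example is the rotationally symmetric neckpinch of
Angenent and Knopf \cite{AK04,AK07}, which gains the translations of a cylinder.
Isenberg, Knopf, and \v Se\v sum \cite{IKS16} showed that rotational symmetry itself
can emerge at a local singularity.

Their methods have since been adapted to warped Berger metrics on $\mathbb R^4$
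\cite{DG19}. Johar \cite{Jo19} extended their Type-I estimate to fibers with three
distinct axes, assuming pinched fibers and nonnegative scalar curvature. Related
profile estimates hold for multiply warped products \cite{IKMS25}. There is also
recent work, without symmetry assumptions, on cylindrical singularities
\cite{FL26,BL26} and on the diameter of $3$-dimensional Type-I flows \cite{Gi25}.
We use none of these results.

The purpose of this paper is to give a simpler proof of the whole Main Theorem of
\cite{IKS16}. That theorem concerns \emph{warped Berger metrics}
\begin{equation}\label{ansatz}
 G=(\dd s)^2+f^2\,\omega^1\ten\omega^1
   +g^2\big(\omega^2\ten\omega^2+\omega^3\ten\omega^3\big),
 \qquad \dd s=\rho\,\dd\xi,
\end{equation}
on $\mc S^1\times\mc S^3$. Here $\rho,f,g$ are positive functions of
$\xi\in\mc S^1=\mathbb R/2\pi\mathbb Z$, and $(\omega^i)$ is a left-invariant coframe
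on $\mc S^3=\mathrm{SU}(2)$, orthonormal for the unit round metric $G_{\mc S^3}$.
The three parts of the theorem are stated in \cite{IKS16} for open sets of solutions
that satisfy the following conditions, respectively.

\begin{assumption}\label{A1}
Initially $f\leq g$ and $(\min R)(\max g^2)>-3$, and the Ricci curvature becomes
unbounded at a finite time.
\end{assumption}

\begin{assumption}\label{A2}
In addition, initially $|f_s|\leq1$ and $f\geq(1-\ve)g$, where
$2(1-\ve)^5+4(1-\ve)^4>4/3$. (One may take $\ve=1/4$.)
\end{assumption}

\begin{assumption}\label{A3}
In addition, the initial metric is invariant under a reflection of $\mc S^1$ that
fixes its smallest neck.
\end{assumption}

We prove all the estimates for every solution with $f\leq g$ initially, and hence
for every solution that satisfies any of these assumptions.

A \emph{neck} is a local minimum of $f(\cdot,t)$, and a \emph{smallest neck} is an
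absolute minimum. We call a neck \emph{pinching} if it is smallest, or if it moves
along a smooth path of necks on which $f\to0$ at the singular time $T$. A singularity
is \emph{local} if the curvature stays bounded on a nonempty open set. We write
$\kappa_{ij}$ for the sectional curvatures listed in \eqref{curv}, $S$ for arclength
from a smallest neck, and
\[
 \sigma:=\frac{S}{\sqrt{T-t}},\qquad \tau:=|\log(T-t)|.
\]

\begin{main}
Let $G(t)$, $0\leq t<T$, be any maximal warped Berger solution of Ricci flow. Then
\begin{equation}\label{ecc}
 |f-g|\leq C_0\min\{f,g\},
\end{equation}
where $C_0$ depends only on $G(0)$. If $f\leq g$ at $t=0$, then $T<\infty$ and
\textsc{(i)--(iii)} hold.
\medskip

\noindent\textsc{(i)} The inequality $f\leq g$ persists, and the diameter stays
bounded. The singularity is Type-I, with
\[
 |\Rm|\leq Cf^{-2}\qquad\text{and}\qquad
 C^{-1}\sqrt{T-t}\leq\min f(\cdot,t)\leq2\sqrt{T-t}.
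\]

\noindent\textsc{(ii)} As $t\nearrow T$, one has
\begin{align}
 (T-t)^{-1/2}|f-g|&\leq C\sqrt{T-t}&&\text{at pinching necks},\label{round0}\\
 (T-t)|\kappa_{12}-\kappa_{23}|&\leq C\sqrt{T-t}&&\text{everywhere},\label{round1}\\
 (T-t)|\kappa_{01}-\kappa_{02}|&\leq C\sqrt{T-t}&&\text{everywhere},\label{round2}\\
 (T-t)\big(|\kappa_{01}|+|\kappa_{02}|\big)&\leq C/\tau
   &&\text{wherever }\kappa_{01}\leq0.\label{mixed}
\end{align}
The last region contains every smallest neck. Such a neck has radius
$(1+o(1))\,2\sqrt{T-t}$. Near every pinching neck, the blowups $(T-t)^{-1}G$ converge
smoothly to the shrinking cylinder soliton. For $|\sigma|\leq2\sqrt\tau$, estimate
\eqref{round0} holds along with
\begin{align}
 1+o(1)&\leq\frac{f}{2\sqrt{T-t}}\leq1+C\frac{\sigma^2}{\tau},\label{inner-f}\\
 1+o(1)&\leq\frac{g}{2\sqrt{T-t}}
   \leq\big(1+o(1)\big)\Big(1+C\frac{\sigma^2}{\tau}\Big).\label{inner-g}
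\end{align}
For all $|\sigma|\geq2\sqrt\tau$, one has
\begin{equation}\label{outer}
 \frac{f+g}{\sqrt{T-t}}\leq
 C\frac{|\sigma|}{\sqrt\tau}\sqrt{\log\frac{|\sigma|}{\sqrt\tau}}.
\end{equation}

\noindent\textsc{(iii)} Given $\delta\in(0,1)$ and $\Sigma<\infty$, there are $T_*<T$
and $C$ such that
\[
 (T-t)^{-1/2}|f-g|\leq C(T-t)^{1+\delta}
 \qquad\text{for }|\sigma|\leq\Sigma\text{ and }T_*<t<T.
\]

Finally, there is a nonempty open set of warped Berger metrics whose solutions
satisfy Assumptions~\ref{A1} and~\ref{A2} and form local neckpinches. It contains a
nonempty set, open among reflection-symmetric metrics, whose solutions satisfy
Assumption~\ref{A3}.
\end{main}

Three changes shorten the original argument.

First, all roundness estimates come from comparing $w=\log(g/f)$ with a barrier of
the form $f^\alpha\beta(t)$. A single Bernstein-type lemma passes any such bound to
two derivatives of $w$, and the same lemma bounds the curvature. This replaces the
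separate estimates in \cite{IKS16} for $f^{-1}-g^{-1}$, $f^{-2}-g^{-2}$, $w_s$,
$w_{ss}$, $\kappa_{01}$, and $\kappa_{02}$.

Second, we use this comparison twice. An arbitrarily small power $\alpha>0$ is
enough to prove a logarithmic upper bound for $ff_{ss}$, and the Type-I rate and the
profile then follow by integration. That bound in turn lets us take $\alpha=4$,
which proves \textsc{(iii)} in a few lines. We therefore need none of the rescaled
equations, nonlocal terms, cutoffs, or Gaussian energy estimates of
\cite[\S7 and Appendix~C]{IKS16}.

Third, we bound the diameter by differentiating a weighted length. No Sturmian count
of critical points is required.

Several ingredients are borrowed. Equation \eqref{w} for $w$ appears in \cite{DG19},
and $w_s$ is studied in \cite{IKS16}. Lemma~\ref{Bernstein} uses the familiar method
of Bernstein and Shi \cite{Sh89}. Lemma~\ref{LogBound} is an estimate of
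Hamilton--Ivey type \cite{Ha95b,Iv93}. For round fibers, both that estimate and the
idea of integrating it to get a profile are due to \cite{AK04}; our notation and
logarithmic weight agree with Adams' brief treatment of the round case
\cite[\S3]{Ad26}. The sources for our initial data are given in Appendix~\ref{Data}.

Section~\ref{Equations} records the evolution equations. In Section~\ref{Control},
we prove \eqref{ecc}, the curvature bound, and the comparison lemma.
Section~\ref{Singularity} completes Part~\textsc{(i)}. Section~\ref{Sharp} proves
\eqref{round0}--\eqref{round2} and Part~\textsc{(iii)}, and Section~\ref{Cylinder}
completes Part~\textsc{(ii)}. Appendix~\ref{Geometry} reviews the geometry of the
metrics \eqref{ansatz}, and Appendix~\ref{Data} constructs the open sets.

\section{The flow equations in logarithmic form}\label{Equations}

We set
\[
 a:=\frac{f_s}{f},\qquad b:=\frac{g_s}{g},\qquad P:=a^2+2b^2,\qquad
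 w:=\log\frac gf,\qquad q:=\frac{f^2}{g^2}=e^{-2w}.
\]
By Appendix~\ref{Geometry}, Ricci flow preserves the form \eqref{ansatz}, and the
sectional curvatures are
\begin{equation}\label{curv}
\begin{aligned}
 \kappa_{01}&=-a_s-a^2=-\frac{f_{ss}}f,\qquad&
 \kappa_{02}=\kappa_{03}&=-b_s-b^2=-\frac{g_{ss}}g,\\
 \kappa_{23}&=\frac{4q-3q^2}{f^2}-b^2,&
 \kappa_{12}=\kappa_{31}&=\frac{q^2}{f^2}-ab.
\end{aligned}
\end{equation}
Time derivatives are taken at fixed $\xi$. On functions of $(\xi,t)$, the heat
operator is $\Box:=\partial_t-\Delta=\partial_t-\partial_s^2-(a+2b)\partial_s$.
Summing sectional curvatures puts Ricci flow in the form
\begin{equation}\label{flow}
 \Box\log f=-\frac{2q^2}{f^2},\qquad
 \Box\log g=\frac{2q^2-4q}{f^2},\qquad
 (\log\rho)_t=(a+2b)_s+P.
\end{equation}
Because $\partial_s=\rho^{-1}\partial_\xi$ and $\dd s=\rho\,\dd\xi$, the last equation
gives two identities for any function $\phi(\xi,t)$:
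\begin{align}
 \Box(\phi_s)&=(\Box\phi)_s-P\phi_s,\label{commute}\\
 \frac{d}{dt}\int_{\mc S^1}\phi\,\dd s
   &=\int_{\mc S^1}(\Box\phi+P\phi)\,\dd s.\label{integral}
\end{align}
From \eqref{flow} and \eqref{commute}, we obtain
\begin{equation}\label{w}
 \Box w=-Vw,\qquad\text{where}\quad V:=\frac{4q^2}{f^2}\cdot\frac{e^{2w}-1}{w},
\end{equation}
and
\begin{equation}\label{ab}
 \Box a=-Pa+\frac{8q^2b-4q^2a}{f^2},\qquad
 \Box b=-Pb+\frac{4q^2a+8q(1-q)b}{f^2}.
\end{equation}
Note that $f^2V$ is a smooth positive function of $w\in\mathbb R$.

Besides the maximum principle, we use only standard facts about Ricci flow on closed
manifolds. There is a unique maximal solution from any initial metric; it preserves
$R>0$; and its curvature is unbounded if $T<\infty$ \cite{Ha82}. In
Lemma~\ref{Blowup}, we also use the fact that a curvature bound on a time interval
bounds all covariant derivatives of curvature away from the initial time
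\cite{Sh89}. The letters $c,C$ denote positive constants that are independent of
$(\xi,t)$ and may change from line to line.

\section{Controlling the geometry by the fiber radius}\label{Control}

\subsection{The shape of the fibers}

\begin{lemma}\label{Shape}
Estimate \eqref{ecc} holds for every solution. If $f\leq g$ initially, then
$0\leq w\leq C$, $f\leq f_*:=\max f(\cdot,0)$, and $T<\infty$.
\end{lemma}

\begin{proof}
Since $V>0$, equation \eqref{w} shows that $\max|w|$ does not increase and that
$w\geq0$ is preserved. This proves \eqref{ecc}, because
$|f-g|=(e^{|w|}-1)\min\{f,g\}$. The other claims follow from
$\Box f^2=-4q^2-4f_s^2\leq-c$.
\end{proof}

From now on, we assume that $f\leq g$ initially. Thus $c\leq q\leq1$.

\subsection{First derivatives}

\begin{lemma}\label{Gradient}
One has $f^2P\leq C$. In particular, $|f_s|\leq C$.
\end{lemma}

\begin{proof}
By \eqref{ab}, $\Box P\leq-2P^2+CP/f^2$, and by \eqref{flow}, $\Box\log(fg)<0$.
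Suppose that $fgP$ attains a positive maximum over $\mc S^1\times[0,t_1]$ at a
positive time. At that point, $(P_s/P)^2=(a+b)^2\leq\frac32P$, and so
\[
 0\leq\Box\log(fgP)\leq\frac{\Box P}{P}+\frac{P_s^2}{P^2}
  \leq-\frac P2+\frac{C}{f^2}.
\]
Since $f$ and $g$ are comparable, this bounds the maximum independently of $t_1$.
\end{proof}

\subsection{Higher derivatives}

By a \emph{weight} we mean a function $B=f^\alpha\beta(t)$, where
$\alpha\in\mathbb R$ and $\beta$ is smooth, positive, and nondecreasing. By
\eqref{flow},
\begin{equation}\label{weight}
 \frac{\Box B}{B}=\frac{\beta'}{\beta}-\frac{2\alpha q^2}{f^2}-\alpha^2a^2.
\end{equation}
The next lemma gives conditions under which a derivative costs one factor of $f$.

\begin{lemma}\label{Bernstein}
Let $B$ be a weight, and let $\phi(\xi,t)$ be a smooth vector-valued function with
\[
 |\phi|+f^2|\Box\phi|\leq CB\qquad\text{and}\qquad
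 f^3|(\Box\phi)_s|\leq C\big(B+f|\phi_s|\big).
\]
Then $f|\phi_s|\leq CB$.
\end{lemma}

\begin{proof}
Let $W$ be the inverse square of any weight. By \eqref{flow} and
Lemma~\ref{Gradient}, $|W_s|\leq CW/f$ and $\Box W\leq CW/f^2$. So for any $\psi$,
\begin{align*}
 \Box\big(W|\psi|^2\big)
 &=2W\psi\cdot\Box\psi-2W|\psi_s|^2-4W_s\,\psi\cdot\psi_s+|\psi|^2\,\Box W\\
 &\leq W\big(2|\psi||\Box\psi|-|\psi_s|^2+Cf^{-2}|\psi|^2\big).
\end{align*}
We apply this to $X:=|\phi|^2/B^2$ and to $Y:=f^2|\phi_s|^2/B^2$. Using the hypotheses
and \eqref{commute}, we get
\[
 f^2\Box X\leq C-Y\qquad\text{and}\qquad f^2\Box Y\leq C_1(1+Y).
\]
As $X$ is bounded, $Z:=Y+(C_1+1)X$ satisfies $f^2\Box Z\leq C-Z$. Hence $Z$ is bounded
by the maximum principle.
\end{proof}

\begin{corollary}\label{Curvature}
One has $|a_s|+|b_s|+|\Rm|\leq C/f^2$. Here $C$ depends only on upper bounds for $w$,
$f^2P$, and $f^2(|a_s|+|b_s|)$ at $t=0$.
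\end{corollary}

\begin{proof}
Let $\phi=(a,b)$. Lemma~\ref{Gradient} gives $|\phi|+|q_s|\leq C/f$ and
$|P_s|\leq C|\phi_s|/f$. So \eqref{ab} shows that $|\Box\phi|\leq Cf^{-3}$ and
$|(\Box\phi)_s|\leq C(f^{-4}+f^{-2}|\phi_s|)$. Apply Lemma~\ref{Bernstein} with $B=1/f$,
and then use \eqref{Rm} from Appendix~\ref{Geometry}. The initial data have entered
these arguments only through the three stated bounds.
\end{proof}

\subsection{A comparison lemma for roundness}

We measure the failure of rotational symmetry by the scale-invariant quantity
\[
 E:=w+f|w_s|+f^2|w_{ss}|.
\]
Since $w_s=b-a$, we already know that $E\leq C$. By \eqref{curv},
\[
 \kappa_{12}-\kappa_{23}=bw_s-Vw\qquad\text{and}\qquad
 \kappa_{01}-\kappa_{02}=w_{ss}+(a+b)w_s.
\]
Consequently,
\begin{equation}\label{Econtrols}
 \frac{g-f}{f}+f^2|\kappa_{12}-\kappa_{23}|+f^2|\kappa_{01}-\kappa_{02}|\leq CE.
\end{equation}

\begin{lemma}\label{Round}
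One has $E\leq CB$ for every weight $B=f^\alpha\beta(t)$ such that
\begin{equation}\label{criterion}
 \alpha^2a^2\leq(8-2\alpha)\frac{q^2}{f^2}+\frac{\beta'}{\beta}.
\end{equation}
In particular, $E\leq Cf^\gamma$ for some $\gamma\in(0,1)$.
\end{lemma}

\begin{proof}
Because $w\geq0$, we have $V\geq8q^2/f^2$. So \eqref{weight} and \eqref{criterion}
give $\Box B\geq-VB$, and comparison with \eqref{w} yields $w\leq CB$.

By Lemma~\ref{Gradient} and Corollary~\ref{Curvature},
\[
 V+P+f\big(|V_s|+|P_s|\big)+f^2|V_{ss}|\leq Cf^{-2}.
\]
Hence Lemma~\ref{Bernstein} applies to $\phi=w$ and gives $|w_s|\leq CB/f$. Since
$\Box w_s=-(V+P)w_s-V_sw$, it then applies to $\phi=w_s$ with the weight $B/f$, and
gives $|w_{ss}|\leq CB/f^2$.

For $\beta=1$, condition \eqref{criterion} reads $\alpha^2f_s^2\leq(8-2\alpha)q^2$.
This holds for small $\alpha>0$, because $|f_s|\leq C$ and $q\geq c$.
\end{proof}

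\section{Analysis of the singularity}\label{Singularity}

We now bound $ff_{ss}$ from above. The computation is the one for round fibers, up
to errors of size $f^\gamma$, which a logarithmic barrier absorbs. Let
\[
 \ell=\ell(f):=1+\log(f_*/f)\geq1.
\]

\begin{lemma}\label{LogBound}
There is a constant $A$ such that $\max\{ff_{ss},\,f_s^2-1\}\leq A/\ell$.
\end{lemma}

\begin{proof}
Put $p:=f_s$, $y:=p^2-1$, and $j:=fp_s$. All three are bounded. From
$\Box f=-(p^2+2q^2)/f$ and \eqref{commute}, we get
\[
 (\Box+2a\partial_s)p=-\frac{2py}{f^2}+\eta,\qquad
 \eta:=\frac{8q^2w_s}{f}-\frac{2(1-q^2)p}{f^2}-(P-3a^2)p.
\]
Since $P-3a^2=4aw_s+2w_s^2$ and $0\leq1-q^2\leq4w$, we have
$f^2|\eta|+f^3|\eta_s|\leq CE$. We apply \eqref{commute} again, using
$f^2a_s=j-p^2$ and $f^2P=3p^2+O(E)$, to obtain
\[
 f^3(\Box+2a\partial_s)p_s=-2(j-p^2)j+2(1-3p^2)j+4p^2y-3p^2j+O(E).
\]
By the product rule,
$f^2(\Box+4a\partial_s)j=f^3(\Box+2a\partial_s)p_s+(3p^2-2q^2)j$ and
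$\Box y=2p\,\Box p-2p_s^2$. Thus Lemma~\ref{Round} gives
\begin{align}
 f^2(\Box+4a\partial_s)j&=-2j^2-4p^2(j-y)+O(f^\gamma),\label{j}\\
 f^2(\Box+2a\partial_s)y&=-2j^2-4(1+y)y+O(f^\gamma).\label{y}
\end{align}
For $n\in\{2,4\}$, the barrier $h:=A/\ell$ satisfies
\begin{equation}\label{h}
 f^2(\Box+na\partial_s)h
 =\frac{A}{\ell^2}\Big\{-2q^2+\Big(n-\frac2\ell\Big)p^2\Big\}\geq-\frac{2A}{\ell^2}.
\end{equation}

Take $A$ so large that $\max\{j,y\}<h$ initially, and suppose that there is a first
point of contact. There, either $j=h\geq y$ or $y=h>0$. Accordingly, the right side
of \eqref{j} or of \eqref{y} is at most $-2h^2+Cf^\gamma$, while its left side is at
least that of \eqref{h}. Hence
\[
 2A(A-1)\leq Cf^\gamma\ell^2,
\]
with $C$ independent of $A$. Since $f^\gamma\ell^2$ is bounded for $0<f\leq f_*$, this
is impossible if $A$ is large.
\end{proof}

This estimate determines the radius $m(t):=\min f(\cdot,t)$ of a smallest neck. In
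the rest of the paper, estimates that involve $\tau$ are asserted for $t$ close to
$T$, where $\dd\tau=\dd t/(T-t)$.

\begin{lemma}\label{Radius}
One has $mm'\leq-2+C/\tau$ for almost every $t$, and
\begin{equation}\label{m}
 \Big(4-\frac C\tau\Big)(T-t)\leq m^2\leq4(T-t).
\end{equation}
The value of $f^2$ at any pinching neck obeys the same two bounds.
\end{lemma}

\begin{proof}
The function $m$ is locally Lipschitz. At any time when it is differentiable,
\[
 mm'=ff_t=ff_{ss}-2q^2\geq-2,
\]
where the middle terms are evaluated at a smallest neck. The curvature is unbounded,
so Corollary~\ref{Curvature} gives $\liminf_{t\nearrow T}m=0$. Integration then shows
that $m^2\leq4(T-t)$ on $[0,T)$. The same argument applies along any path of necks on
which $f\to0$.

It follows that $\ell(m)\geq c\tau$. So at a smallest neck, we have
$ff_{ss}\leq C/\tau$ and $1-q^2\leq Cm^\gamma\leq C/\tau$. Thus $mm'\leq-2+C/\tau$.
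Integrating over $(t,T)$, where $1/\tau$ decreases, gives the lower bound.
\end{proof}

Next we integrate Lemma~\ref{LogBound} in space.

\begin{lemma}\label{Slope}
Everywhere on $\mc S^1$, one has
\[
 f_{ss}\leq\frac{C}{m\tau},\qquad f_s^2\leq\frac C\tau\log\frac fm,\qquad
 a^2\leq\frac{C}{(T-t)\tau}.
\]
\end{lemma}

\begin{proof}
The function $f\ell(f)$ increases on $(0,f_*]$, so $f_{ss}\leq A/(m\,\ell(m))$. This is
the first bound.

Given a point where $f_s\neq0$, move in the direction of decreasing $f$ to the first
critical point. Along this arc, $\log f\geq\log m$ is a coordinate,
$d(f_s^2)/d(\log f)=2ff_{ss}\leq2A/\ell$, and $\ell$ is smallest at the given point.
So at that point, $\ell f_s^2\leq2A\log(f/m)$. Since $|f_s|\leq C$, we conclude that
\[
 c\tau f_s^2\leq\ell(m)f_s^2=\Big(\ell+\log\frac fm\Big)f_s^2\leq C\log\frac fm.
\]

Finally, put $z:=m/f\in(0,1]$. The second bound gives
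\begin{equation}\label{z}
 m^2a^2=z^2f_s^2\leq\frac C\tau z^2\log\frac1z\leq\frac C\tau z(1-z),
\end{equation}
which implies the third by \eqref{m}.
\end{proof}

By \eqref{integral}, the length of the base circle grows at the rate $\int P\,\dd s$.
Our uniform bound for $a^2$ just fails to be integrable in time. We make up the
difference with the factor $z(1-z)$ in \eqref{z}, which appears with the opposite
sign in $\Box z$.

\begin{lemma}\label{Diameter}
The diameter of $G(t)$ is bounded.
\end{lemma}

\begin{proof}
We have $P\leq5a^2+4w_s^2$ and $m^2w_s^2\leq Cm^{2\gamma}\leq C/\tau^2$. So by
\eqref{z}, there is a constant $C_2$ such that
\[
 m^2P\leq\frac{C_2}{\tau}z(1-z)+\frac{C}{\tau^2}.
\]
On the other hand, $\Box(1/f)\leq2/f^3$ by \eqref{weight}. So Lemma~\ref{Radius} shows
that for almost every $t$,
\[
 m^2\,\Box z\leq z(mm'+2z^2)\leq-2z(1-z)+\frac C\tau.
\]
Let $\phi:=1+C_2z/\tau$, which is locally Lipschitz in time. For $t$ near $T$, we have
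$1\leq\phi\leq2$ and $\Box\phi\leq(C_2/\tau)\Box z$. The two estimates above therefore
give $m^2(\Box\phi+P\phi)\leq C/\tau^2$. By \eqref{integral} and \eqref{m},
\[
 \frac{d}{d\tau}\int_{\mc S^1}\phi\,\dd s
 \leq\frac{C}{\tau^2}\int_{\mc S^1}\phi\,\dd s.
\]
Since $\tau^{-2}$ is integrable at infinity, the length of the base is bounded. The
fibers have diameter at most $\pi\max g\leq C$.
\end{proof}

Part~\textsc{(i)} now follows from Lemmas~\ref{Shape}, \ref{Radius},
and~\ref{Diameter} and Corollary~\ref{Curvature}.

\section{Sharper estimates for roundness}\label{Sharp}

With the improved bound for $a$, we return to the comparison lemma.

\begin{lemma}\label{Quartic}
There is a constant $N$ such that $E\leq Cf^4\tau^N$.
\end{lemma}

\begin{proof}
For $\alpha=4$ and $\beta=\tau^N$, condition \eqref{criterion} reads
$16a^2\leq N/((T-t)\tau)$. By Lemma~\ref{Slope}, it holds on an interval $[t_0,T)$ if
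$N$ is large. Apply Lemma~\ref{Round} to the solution restarted at $t_0$.
\end{proof}

Combining this with \eqref{Econtrols} and $f\leq f_*$, we find that everywhere,
\begin{equation}\label{gap}
 |\kappa_{12}-\kappa_{23}|+|\kappa_{01}-\kappa_{02}|\leq C\tau^N.
\end{equation}
This implies \eqref{round1} and \eqref{round2}. Similarly, for every $K<\infty$,
\begin{equation}\label{best}
 (T-t)^{-1/2}|f-g|\leq CK^5(T-t)^2\tau^N\qquad\text{wherever }f\leq K\sqrt{T-t}.
\end{equation}
Taking $K=2$ gives \eqref{round0}. If $|\sigma|\leq\Sigma$, then
$f\leq m+C|S|\leq(2+C\Sigma)\sqrt{T-t}$. So \eqref{best} also proves
Part~\textsc{(iii)}.

\begin{remark}
The power $2$ in \eqref{best} cannot be increased for this class of solutions. If
$f<g$ are constant in space, then \eqref{flow} shows that $(1-q)/f^4$ is constant in
time. In that case, $(T-t)^{-1/2}|f-g|$ is comparable to $(T-t)^2$.
\end{remark}

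\section{Convergence to the shrinking cylinder}\label{Cylinder}

The remaining inequalities of Part~\textsc{(ii)} follow from Lemma~\ref{Slope} by
calculus.

\begin{lemma}\label{Profile}
Estimates \eqref{mixed}--\eqref{outer} hold, as does \eqref{round0} for
$|\sigma|\leq2\sqrt\tau$.
\end{lemma}

\begin{proof}
Where $\kappa_{01}\leq0$, we have $|\kappa_{01}|=f_{ss}/f\leq C/(m^2\tau)$. Together
with \eqref{m} and \eqref{gap}, this gives \eqref{mixed}.

Now regard $F:=f/m\geq1$ as a function of $x:=\sigma/\sqrt\tau$. By
Lemma~\ref{Slope} and \eqref{m},
\[
 F(0)=1,\qquad F_x(0)=0,\qquad F_{xx}\leq C,\qquad F_x^2\leq C\log F.
\]
Hence $F\leq1+Cx^2$, which gives \eqref{inner-f} by \eqref{m}. For $|x|\leq2$, we
may then apply \eqref{best} with a fixed $K$ to get \eqref{round0} and
\eqref{inner-g}. Finally, $F_x^2\leq C\log(1+Cx^2)$. So for $|x|\geq2$,
\[
 F\leq1+C|x|\sqrt{\log(1+Cx^2)}\leq C|x|\sqrt{\log|x|}.
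\]
Since $g\leq Cf$, this proves \eqref{outer}.
\end{proof}

It remains to identify the blowups.

\begin{lemma}\label{Blowup}
Let $t_i\nearrow T$ and $\lambda_i:=T-t_i$, and suppose that
$f(\xi_i,t_i)/\sqrt{\lambda_i}\to r<\infty$. Then the solutions
$G_i(\theta):=\lambda_i^{-1}G(T+\lambda_i\theta)$, centered at $\xi_i$, converge
smoothly on compact subsets of $\mathbb R\times\mc S^3\times(-\infty,0)$ to
\[
 (\dd\sigma)^2+\big(r^2-4-4\theta\big)\,G_{\mc S^3}.
\]
At pinching necks, $r=2$, and the limit is the cylinder soliton that vanishes at
$\theta=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Radius}, $r\geq2$, with equality at pinching necks. By
\eqref{integral}, the length of the base does not decrease. So $G_i(-1)$-arclength
$\sigma$ from $\xi_i$ is a coordinate on intervals that exhaust $\mathbb R$.

Part~\textsc{(i)} bounds the curvature of $G_i(\theta)$ by $C/|\theta|$, and Shi's
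estimates then bound its covariant derivatives. The orthonormal frame adapted to
\eqref{ansatz} is parallel in the $s$ direction. So at $\theta=-1$, the rescaled
$\kappa_{01}$ and $\kappa_{02}$ have bounded $\sigma$-derivatives of every order. By
Lemma~\ref{Gradient} and the equations $f_{ss}=-\kappa_{01}f$ and
$g_{ss}=-\kappa_{02}g$, the same holds locally for the rescaled $f$ and $g$, which are
bounded below by \eqref{m}. Integrating the flow equation extends these bounds to
compact intervals of $\theta$, as in \cite{Ha95a}. By Arzel\`a--Ascoli, every
subsequence has a further subsequence that converges smoothly to a warped Berger
solution.

In any such limit, $a\equiv0$ by Lemma~\ref{Slope}, and $w\equiv0$ because
$w\leq Cf^\gamma$. So the limit is a round cylinder with radius $r$ at $\theta=-1$,
and \eqref{flow} gives the stated formula.
\end{proof}

This completes the proof of Part~\textsc{(ii)}.

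\appendix

\section{The geometry of warped Berger metrics}\label{Geometry}

Let $(F_1,F_2,F_3)$ be the frame dual to $(\omega^i)$, with $[F_1,F_2]=2F_3$ and
cyclically. Let $\mathrm{SU}(2)$ act on $\mc S^3$ from the left, and let the
normalizer of the circle $\exp(\mathbb RF_1)$ act from the right. The circle rotates
the span of $\omega^2$ and $\omega^3$, and the other component of its normalizer
reverses $\omega^1$. So the invariant symmetric $2$-tensors on $\mc S^1\times\mc S^3$
are exactly the combinations of $(\dd\xi)^2$, $\omega^1\ten\omega^1$, and
$\omega^2\ten\omega^2+\omega^3\ten\omega^3$ with coefficients depending on $\xi$. In
particular, the Ricci tensor of \eqref{ansatz} is diagonal. By uniqueness, Ricci flow
preserves isometries, and hence it preserves the form \eqref{ansatz}.

In the orthonormal frame $(F_1/f,F_2/g,F_3/g)$, each fiber is a Berger sphere whose
principal sectional curvatures are $f^2/g^4$, $f^2/g^4$, and $(4g^2-3f^2)/g^4$. Its
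shape operator is $\operatorname{diag}(a,b,b)$. The Gauss and Riccati equations now
give \eqref{curv}; compare \cite[Appendix~A]{IKS16}. The structure constants of this
frame are $2f/g^2$ and $2/f$. So if $f\leq g$, the connection coefficients of the
fiber are $O(1/f)$, and the Codazzi equation bounds the components $R_{0ijk}$ by
$C\sqrt P/f$. Altogether, there is a universal $C$ such that $f\leq g$ implies
\begin{equation}\label{Rm}
 |\Rm|\leq C\big(f^{-2}+P+|a_s|+|b_s|\big).
\end{equation}

\section{Initial data whose singularities are local}\label{Data}

Here we prove the final assertion of the Main Theorem. For $\mu>0$, let $\mc U_\mu$
be the $C^2$-open set of warped Berger metrics that satisfy
\begin{gather*}
 R>0,\qquad \tfrac34g<f<g,\qquad \min g<\mu\max f,\\
 |f_s|,\,|g_s|<1,\qquad |ff_{ss}|,\,|gg_{ss}|<2.
\end{gather*}
This set contains the metric
\begin{equation}\label{example}
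 \rho=1,\qquad g^2=\mu^2+1-\cos\xi,\qquad f=\tfrac45g,
\end{equation}
which is a Berger variant of the profile used in \cite{Ad26}. Indeed, for this
metric, $g_s^2\leq\frac14(1+\cos\xi)$, $|gg_{ss}|=|\frac12\cos\xi-g_s^2|\leq1$,
$g^2R=8-2q-3\cos\xi>0$, and $\max f>1$.

\begin{lemma}\label{Local}
If $\mu$ is small, then every solution starting in $\mc U_\mu$ satisfies
Assumptions~\ref{A1} and~\ref{A2} and forms a local singularity.
\end{lemma}

\begin{proof}
The conditions at $t=0$ hold by definition. The Ricci curvature becomes unbounded,
because $|(\log f)_t|\leq|\Rc|$ and $m\to0$ as $t\nearrow T<\infty$.

To bound $T$, we follow \cite[Lemma~3]{IKS16} and consider $v:=fg^2$. At a spatial
minimum of $v$, we have $a=-2b$. Since $R>0$ persists, \eqref{curv} gives
\[
 (\log v)_t=-\frac R2-2\kappa_{12}-\kappa_{23}
 =-\frac R2-\frac{4-q}{g^2}-3b^2\leq-\frac{3}{g^2}
\]
there. As $q\geq9/16$ also persists, $(v^{2/3})_t\leq-2q^{1/3}\leq-1$ at such points.
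Hence $T\leq\min g^2(\cdot,0)<\mu^2f_*^2$.

By Corollary~\ref{Curvature}, $|(f^2)_t|\leq C_*$, where $C_*$ depends neither on
$\mu$ nor on the initial metric in $\mc U_\mu$. Choose $\mu^2\leq1/(4C_*)$. On the open
set where $f^2(\cdot,0)>f_*^2/2$, we then have $f^2\geq f_*^2/4$ for all $t<T$. So the
curvature stays bounded there.
\end{proof}

Finally, consider metrics in $\mc U_\mu$ that are invariant under $\xi\mapsto-\xi$.
In \eqref{example}, the only critical points of $f$ and $g$ are the nondegenerate
ones at $0$ and $\pi$. So every symmetric metric that is sufficiently $C^2$-close to
\eqref{example} has $a,b>0$ on $(0,\pi)$. Its smallest neck is at $\xi=0$, and its
solution satisfies Assumption~\ref{A3}. This completes the proof of the Main Theorem.

\begin{remark}
For these solutions, $\xi=0$ remains a smallest neck, so one may measure $\sigma$
from that fixed point, as in \cite[\S7]{IKS16}. Indeed, $a=b=0$ at $0$ and $\pi$ by
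symmetry, and the off-diagonal coefficients in \eqref{ab} are positive. So for any
$t_1<T$ and all large $\lambda$, the function $e^{-\lambda t}\min\{a,b\}$ has no
negative minimum on $[0,\pi]\times[0,t_1]$. Similar arguments appear in
\cite{Ap23,DG19}.
\end{remark}

\end{document}
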